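# Not collapsing cardinals in $(<\kappa)$-support iteration at the successor of a singular: a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the iteration theorem of Shelah's [Sh:667]. For $\kappa$ the successor of a singular, a $(<\kappa)$-support iteration of $(\hat{\mathcal E}_0,\hat{\mathcal E}_1)$-complete forcings is strongly $\hat{\mathcal E}_0$-complete and keeps $(\hat{\mathcal E}_0,\hat{\mathcal E}_1)$ non-trivial. Maps of the iteration into itself replace the inverse systems of trees of conditions, and no branch has to be searched for. The printed theorem also asserts that the iteration inherits the game clause of completeness. That assertion cannot be proved: we show that it fails in $L$ for an iteration of length two.

## Annotated Content

**§1 The iteration theorem**

[Definitions, the statement, and a comparison with earlier work.]

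**§2 Causal maps**

[We extend all conditions at once, so that equal initial segments receive equal extensions. One density claim does the work of both 2.4 and 2.6 of [Sh:667].]

**§3 Preserving non-triviality**

[The maps of §2 give INC a strategy at each coordinate. The plays that defeat these strategies supply the entries of a single condition.]

**§4 The game clause is not preserved**

[The counterexample. It is not used in the proof of the theorem.]

**§5 The complementary ZFC fact**

[A condensed form of Shelah's argument for [Sh:667, 1.1], independent of the rest.]

## §1 The iteration theorem

Our subject is Claim 2.7 of [Sh:667], numbered as in the arXiv text. That paper leaves several definitions to its first part [Sh:587], so we spell them all out. No result of either paper is used.

**1.1 Hypothesis.**

1) $\lambda$ is singular, $\sigma=\operatorname{cf}\lambda$ and $\kappa=\lambda^+\le\mu^*$. (Shelah also assumes that $\lambda$ is a strong limit and $2^\lambda=\kappa$. The proof does not need this.)

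2) $\hat{\mathcal E}_0$ is a family of increasing continuous sequences $\langle a_\alpha:\alpha\le\delta\rangle$, with $\delta<\kappa$ a limit and $\lambda\subseteq a_\alpha\in[\mu^*]^{\le\lambda}$. It is closed under restriction to intervals $[\beta,\delta']$ with $\delta'>\beta$ a limit. Restrictions are tacitly re-indexed.

3) $\hat{\mathcal E}_1$ is a family of increasing continuous sequences $\langle a_i:i\le\sigma\rangle$ of subsets of $\mu^*$, with $|a_i|<\lambda$ for $i<\sigma$ and $\lambda+1\subseteq a_\sigma$.

These objects stay fixed when we pass to a generic extension. Stronger conditions are larger. A *model* is an elementary submodel of $(\mathcal H(\chi),\in)$, for a large regular $\chi$.

**1.2 Definition.**

1) $\langle N_\alpha:\alpha\le\delta\rangle$ *obeys* $\langle a_\alpha:\alpha\le\delta\rangle$ if for some $n<\omega$ we have $a_\alpha\subseteq N_\alpha\cap\mu^*\subseteq a_{\alpha+n}$ for all $\alpha<\delta$.

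2) A *chain* is an increasing continuous sequence $\bar N=\langle N_\alpha:\alpha\le\delta\rangle$ of models of size $\lambda$ which obeys a member of $\hat{\mathcal E}_0$, with $\lambda+1\subseteq N_0$ and $\bar N{\restriction}(\alpha+1)\in N_{\alpha+1}$. We call $\delta$ its length.

3) A *tower* consists of an increasing continuous sequence of models $\langle M_i:i\le\sigma\rangle$ and chains $\bar N^i=\langle N^i_\alpha:\alpha\le\delta_i\rangle$, for $i<\sigma$, such that:

- (a) $\bar M$ obeys an end segment of a member of $\hat{\mathcal E}_1$;
- (b) every subset of $M_{i+1}$ of size at most $2^{|M_i|}$ belongs to $M_{i+1}$;
- (c) $\operatorname{cf}\delta_i>2^{|M_i|}$, $\delta_i\subseteq M_{i+1}$, and $\bar N^i{\restriction}\alpha\in M_{i+1}$ for $\alpha<\delta_i$;
- (d) $M_i\cup\{M_i\}\subseteq N^i_0$, and $M_{i+1}\subseteq N^i_{\delta_i}\subseteq N^j_0$ for $i<j$;
- (e) for limit $i<\sigma$, the sequence $\langle N^j_{\delta_j}:j<i\rangle$, followed by its union, obeys a member of $\hat{\mathcal E}_0$.

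The tower is *full* if $\bar M$ obeys a whole member of $\hat{\mathcal E}_1$.

4) $(\hat{\mathcal E}_0,\hat{\mathcal E}_1)$ is *non-trivial* if, for all large $\chi$ and all $x\in\mathcal H(\chi)$, there is a full tower with $x\in M_0$, and there are chains of every regular length $\theta<\lambda$ with $x\in N_0$.

A model that includes $\lambda+1$ includes each of its members of size at most $\lambda$. In a tower this applies to $M_\sigma$, which has size $\lambda$. By (c), $2^{|M_i|}<\lambda$. By (b), the sizes $|M_i|$ increase strictly, so $|i|\le|M_i|$ and $M_{i+1}$ is closed under sequences of length at most $i+1$. By (b) and (c), $N^i_{\delta_i}\in M_{i+2}$.

**1.3 Definition.** Let $Q$ be a forcing notion.

1) A sequence $\bar q=\langle q_\alpha:\alpha<\delta\rangle$ in $Q$ *follows* a chain $\bar N$ if there is $n<\omega$ such that, for all $\alpha$, we have $\bar q{\restriction}(\alpha+1)\in N_{\alpha+1}$ and $q_{\alpha+n}$ lies in every dense open set belonging to $N_\alpha$. It is *generic* for $\bar N$ if it is also increasing.

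2) The *game* of a tower and a condition $r\in Q\cap M_1$ has $\sigma$ rounds. In round $i$, COM plays a member of $Q\cap M_{i+1}$ above $r$ and above all conditions played earlier. INC answers with a sequence above this move which is generic for an end segment of $\bar N^i$ and has its proper initial segments in $M_{i+1}$. COM wins if he can always move and the conditions played have an upper bound.

3) $Q$ is *$(\hat{\mathcal E}_0,\hat{\mathcal E}_1)$-complete* if for every large $\chi$ there is a *witness* $x\in\mathcal H(\chi)$ such that:

- (A) any $\lambda$ dense open subsets of $Q$ have dense intersection, and every sequence generic for a chain with $x,Q\in N_0$ has an upper bound;
- (B) for every tower with $x,Q\in M_0$ and every $r\in Q\cap M_1$, INC has no winning strategy.

Clause (A) alone is *strong $\hat{\mathcal E}_0$-completeness*.

**1.4 Theorem** (Shelah). *Assume*

- *(a) $(\hat{\mathcal E}_0,\hat{\mathcal E}_1)$ is non-trivial;*
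- *(b) $\langle P_\xi,\dot Q_\xi:\xi<\gamma\rangle$ is a $(<\kappa)$-support iteration with limit $P=P_\gamma$;*
- *(c) each $\dot Q_\xi$ is forced to be $(\hat{\mathcal E}_0,\hat{\mathcal E}_1)$-complete.*

*Then*

1) *$P$ is strongly $\hat{\mathcal E}_0$-complete. In particular it adds no $\lambda$-sequences of ground model sets and collapses no cardinal $\le\kappa$.*

2) *$P$ forces that $(\hat{\mathcal E}_0,\hat{\mathcal E}_1)$ is non-trivial.*

**1.5 Remark.**

1) Claim 2.7 of [Sh:667] consists of 1.4 and the assertion that $P$ satisfies (B). The latter is refuted in §4.

2) The source does not say who wins the game; we have supplied the natural rule. The closure in 1.1(2) is implicit there (see its 2.5 and the footnote to its 3.2), and it holds in the application [Sh:667, 2.9].

3) End segments of towers express Shelah's arbitrary starting round $i_0$, with the witness required to lie in $M_{i_0}$. For $\sigma=\omega$ this changes nothing, since every tower is full with a larger error $n$. For $\sigma>\omega$ this reading is necessary. In the setting of [Sh:667, 2.9], let $\dot Q_\xi$, for $\xi<\lambda$, shoot a club avoiding $S_\xi=\{\delta\in S:\xi\notin a_{\delta,\omega}\}$. A full tower with $\xi\in M_0$ has $M_\sigma\cap\kappa\notin S_\xi$, so COM wins on it. Yet the iteration makes $S=\bigcup_{\xi<\lambda}S_\xi$ non-stationary.

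**1.6 Discussion.** The only earlier proof known to us is Shelah's. (We compare with the arXiv text, not with the journal version.) It rests on trees of conditions with their projections and inverse limits [Sh:587, §§A.3, B.7]; see also [Sh:186]. Each round has its own tree, which grows during the round and records all earlier rounds. At the end, a further argument with $\hat{\mathcal E}_0$ finds a branch of the limit tree.

We keep three of his ideas: answer all possible moves of COM in advance, start the game at $\xi$ when $\xi$ enters some $M_i$, and use 1.2(3)(e) until then. The savings are these.

- A causal map amounts to a tree of conditions whose index tree is fixed once and for all. It ignores the history of the play. The rounds are therefore prepared independently, without projections or inverse limits.
- The preservation of strong $\hat{\mathcal E}_0$-completeness comes from the same claims.
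- COM's choices are left as names and decided by one extension at the end, so no branch is constructed.

Assembling a condition from names is familiar from proper forcing. For its use with uncountable supports, for other classes of forcings at successors of regulars, see [RS] and [Ei].

## §2 Causal maps

In this section and the next we assume (a)–(c) of 1.4.

**2.1 Notation.** A condition $p\in P_\eta$ is a function on $\eta$. Its entry $p(\xi)$ comes from a fixed set of representatives of all $P_\xi$-names for members of $\dot Q_\xi$. All but at most $\lambda$ entries are the trivial name.

For each non-empty set $Y$ of such names at $\xi$, fix a name $u_\xi(Y)$ which is forced to bound $Y$ if $Y$ has an upper bound. Let $u_\xi(\{y\})=y$. For non-empty $X\subseteq P$ of size at most $\lambda$, define a condition $\operatorname{ub}(X)$ by
$$\operatorname{ub}(X)(\xi)=u_\xi(\{p(\xi):p\in X\}).$$
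In general it need not bound $X$.

Fix any sufficiently large $\chi$. Let $x^*$ code the objects of 1.1, the iteration, the functions $u_\xi$, names for witnesses for the $\dot Q_\xi$, and well-orderings of $P$ and of ${}^PP$. The word "first" refers to these well-orderings. Every chain or tower taken in $V$ is to have $x^*$ in its initial model. Recall that if $N$ is a model, $P_\xi\in N$ and $G\subseteq P_\xi$ is generic, then $N[G]$ is a model in $V[G]$.

**2.2 Claim.** *Assume that $\bar q$ follows the chain $\bar N$ in $P_\eta$, where $\eta\in N_0$. Let $\xi\le\eta$, and let $G\subseteq P_\xi$ be generic and contain every $q_\alpha{\restriction}\xi$.*

1) *If $\xi\in N_0$, then $\bar N[G]=\langle N_\alpha[G]:\alpha\le\delta\rangle$ is a chain, and $N_\delta[G]$ has the same ordinals as $N_\delta$. If also $\xi<\eta$, then $\langle q_\alpha(\xi)[G]:\alpha<\delta\rangle$ follows $\bar N[G]$.*

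2) *If $\xi<\eta$ and $\langle q_\alpha(\xi)[G]:\alpha<\delta\rangle$ is increasing, then it has an upper bound.*

*Proof.* 1) A name for an ordinal that lies in $N_\alpha$ is decided by $q_{\alpha+n}{\restriction}\xi\in G\cap N_{\alpha+n+1}$. So the ordinals of $N_\alpha[G]$ lie in $N_{\alpha+n+1}$, and $\bar N[G]$ obeys the same sequence as $\bar N$. The other demands on a chain are immediate.

Let $\dot D\in N_\alpha$ name a dense open subset of $\dot Q_\xi$. Then $\{q\in P_\eta:q{\restriction}\xi\Vdash q(\xi)\in\dot D\}$ is dense open and belongs to $N_\alpha$, so it contains $q_{\alpha+n}$. Also $\langle q_\beta(\xi)[G]:\beta\le\alpha\rangle\in N_{\alpha+1}[G]$.

2) If $\xi\notin N_\delta$, then every $q_\alpha(\xi)$ is trivial. Otherwise pass to an end segment whose initial model contains $\xi$. Now apply part 1) and clause (A) for $\dot Q_\xi[G]$. $\square_{2.2}$

**2.3 Definition.**

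1) A map $\Phi:P\to P$ is *causal* if:

- (a) $p\le\Phi(p)$ for all $p$;
- (b) the name $\Phi(p)(\xi)$ depends only on $p{\restriction}(\xi+1)$;
- (c) at most $\lambda$ initial segments $p{\restriction}(\xi+1)$ are *moved*, meaning that $\Phi(p)(\xi)\ne p(\xi)$.

The identity is causal. By (b), a causal map acts on every $P_\eta$ and commutes with restriction. We order causal maps pointwise. Two of them *agree at $\xi$* if their values at each $p$ have the same $\xi$-th entry.

2) A *task of level $\eta\le\gamma$* is a pair $(t,D)$ with $t\in P_\eta$ and $D$ dense open in $P_\eta$. The map $\Phi$ *solves* it if $\Phi(t)\in D$. Every larger causal map then solves it too.

**2.4 Claim.** *Assume that $\bar N$ is a chain and $\bar\Phi=\langle\Phi_\alpha:\alpha<\delta\rangle$ is an increasing sequence of causal maps with $\bar\Phi{\restriction}(\alpha+1)\in N_{\alpha+1}$. Assume that for each $\xi<\gamma$ either*

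- *(i) all the $\Phi_\alpha$ agree at $\xi$, or*
- *(ii) for all large $\alpha$, $\Phi_\alpha$ solves every task of level $\xi+1$ in $N_\alpha$.*

*Then $\bar\Phi$ has a causal upper bound which agrees with the $\Phi_\alpha$ wherever (i) holds.*

*Proof.* Put $\Psi(p)=\operatorname{ub}\{\Phi_\alpha(p):\alpha<\delta\}$. Clauses (b) and (c) of 2.3(1) and the agreement are clear. We show by induction on $\xi$ that $\Psi(p){\restriction}\xi$ bounds all $\Phi_\alpha(p){\restriction}\xi$. Limit steps are trivial.

For the step to $\xi+1$, let $t=p{\restriction}(\xi+1)$. Every segment moved by some $\Phi_\alpha$ lies in $N_\delta$. So if $t\notin N_\delta$, or if (i) holds, the names $\Phi_\alpha(p)(\xi)$ coincide and we are done. Otherwise, by (ii), an end segment of $\langle\Phi_\alpha(t):\alpha<\delta\rangle$ is generic for the corresponding end segment of $\bar N$. By 2.2(2), $\Psi(p){\restriction}\xi$ forces that the $\xi$-th entries have a bound. Hence it forces that $\Psi(p)(\xi)$ is one. $\square_{2.4}$

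**2.5 Claim.** *Assume that $\Phi$ is causal and $T$ is a set of at most $\lambda$ tasks of levels $\le\eta$. Then some causal $\Psi\ge\Phi$ solves all of them and agrees with $\Phi$ at all coordinates $\ge\eta$.*

*Proof.* The agreement costs nothing, since we can restore the entries of $\Phi$ from $\eta$ on. We use induction on $\eta$, the case $\eta=0$ being trivial.

*Case 1: $\eta=\xi+1$.* For $(t,D)\in T$ of level $\eta$, the set
$$D/G=\{q(\xi)[G]:q\in D,\ q{\restriction}\xi\in G\}$$
is forced to be dense open in $\dot Q_\xi$. For each such $t$, clause (A) gives a name $y_t$ forced to lie above $\Phi(t)(\xi)$ and in $D/G$ for every $D$ with $(t,D)\in T$. Strengthen $\Phi$ by making $y_t$ its $\xi$-th entry on all conditions extending $t$.

Each set $D'=\{r\in P_\xi:r^\frown\langle y_t\rangle\in D\}$ is dense open. Apply the induction hypothesis at $\xi$ to the tasks $(t{\restriction}\xi,D')$ together with the tasks of lower level in $T$.

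*Case 2: $\eta$ is a limit.* We use the following recursion twice. Take a chain of regular length $\theta<\lambda$ with all the data in $N_0$. Let $\Phi_\alpha$ be the first causal map which is above $\Phi$ and above its predecessors, and which meets a demand defined from $N_\alpha$, $\alpha$ and the data. By definability, $\bar\Phi{\restriction}(\alpha+1)\in N_{\alpha+1}$.

*Step A: tasks of levels $<\eta$.* If $\operatorname{cf}\eta>\lambda$, their levels are bounded below $\eta$ and the induction hypothesis applies. Otherwise let $\theta=\operatorname{cf}\eta<\lambda$, and let $\langle\eta_\alpha:\alpha<\theta\rangle$ increase to $\eta$. Demand that $\Phi_\alpha$ solve the tasks in $N_\alpha$ of levels $\le\eta_\alpha$ and agree with $\Phi$ from $\eta_\alpha$ on.

At a limit $\beta\le\theta$, Claim 2.4 gives a bound: coordinates below $\sup_{\alpha<\beta}\eta_\alpha$ satisfy (ii), and the others satisfy (i). So the induction hypothesis lets us meet every demand. The bound at $\theta$ solves the given tasks, since they lie in $N_0$.

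*Step B: tasks of level $\eta$.* We use a second induction, on the number $\nu\le\lambda$ of these tasks. For a single task $(t,D)$, choose $q\in D$ above $\Phi(t)$ and put
$$\Psi(p)=q{\restriction}\Delta\ \cup\ \Phi(p){\restriction}[\Delta,\gamma),$$
where $\Delta$ is the length of the longest common initial segment of $p$ and $t$. As $\Phi(p){\restriction}\Delta=\Phi(t){\restriction}\Delta\le q{\restriction}\Delta$, this is a causal map above $\Phi$, and $\Psi(t)=q$. Repetition handles finite $\nu$.

For infinite $\nu$, let $\theta=\operatorname{cf}\nu<\lambda$ and divide the tasks into sets $T_\alpha$, for $\alpha<\theta$, each of size less than $\nu$. Demand that $\Phi_\alpha$ solve $T_\alpha$ and all tasks in $N_\alpha$ of levels $<\eta$, and agree with $\Phi$ from $\eta$ on. The second induction hypothesis and Step A let us meet this demand. At limits 2.4 applies, with (ii) below $\eta$ and (i) elsewhere. The bound at $\theta$ is as required. $\square_{2.5}$

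**2.6 Conclusion.** *For every chain $\bar N$ there is an increasing sequence $\langle\Phi_\alpha:\alpha<\delta\rangle$ of causal maps such that:*

- *(a) $\bar\Phi{\restriction}(\alpha+1)$ is definable in $\mathcal H(\chi)$ from $x^*$ and $\bar N{\restriction}(\alpha+1)$;*
- *(b) if $t\in P_\eta\cap N_\beta$ and $\beta<\delta$, then $\langle\Phi_\alpha(t):\beta\le\alpha<\delta\rangle$ lies above $t$ and is generic for $\bar N{\restriction}[\beta,\delta]$.*

*Proof.* Let $\Phi_\alpha$ be the first causal map above its predecessors that solves all tasks in $N_\alpha$. It exists by 2.4 and 2.5. $\square_{2.6}$

*Proof of 1.4(1).* Given $p$ and $\lambda$ dense open sets $D$, apply 2.5 to the identity and the tasks $(p,D)$. Then $\Psi(p)$ extends $p$ and lies in all of these sets. If $\bar q$ is generic for a chain, then $\operatorname{ub}\{q_\alpha:\alpha<\delta\}$ bounds it, by 2.2(2) and induction on the coordinates. $\square$

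## §3 Preserving non-triviality

Fix a tower and a condition $p\in P\cap M_0$. For each $i<\sigma$, let $\langle\Phi^i_\alpha:\alpha<\delta_i\rangle$ be given by 2.6 for $\bar N^i$.

**3.1 Definition.** A *script* is a partial function $s$ on $\{(i,\xi):i<\sigma,\ \xi\in M_i\cap\gamma\}$ such that $s(i,\xi)\in M_{i+1}$ is a possible $\xi$-th entry of a condition. Its *column $\xi$* is its restriction to the pairs $(i,\xi)$, and $s{\restriction}\xi$ is the union of its columns before $\xi$. By recursion on $i$, put
$$X^s_i=\{p\}\cup\{q^s_{j,\alpha}:j<i,\ \alpha<\delta_j\},$$
$$p^s_i(\xi)=\begin{cases}s(i,\xi)&\text{if this is defined,}\\ \operatorname{ub}(X^s_i)(\xi)&\text{otherwise,}\end{cases}
\qquad\quad q^s_{i,\alpha}=\Phi^i_\alpha(p^s_i).$$
A generic $G\subseteq P_\xi$ *accepts* $s$ if $r{\restriction}\xi\in G$ for all $r\in X^s_\sigma$.

Induction on $i$ gives two facts.

$(*)_1$ The condition $p^s_i$ and the proper initial segments of $\langle q^s_{i,\alpha}:\alpha<\delta_i\rangle$ belong to $M_{i+1}$.

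[Indeed, $X^s_i\subseteq M_i$, and the function $s(i,\cdot)$ is a subset of $M_{i+1}$ of size at most $|M_i|$. So both belong to $M_{i+1}$, and hence so does $p^s_i$. Now use 2.6(a) and 1.2(3)(c).]

$(*)_2$ The conditions $p^s_i{\restriction}\xi$ and $q^s_{i,\alpha}{\restriction}\xi$ depend only on $s{\restriction}\xi$.

[This holds because $\operatorname{ub}$ is computed coordinatewise and the $\Phi^i_\alpha$ are causal.]

Given $s$, let $\alpha_i<\delta_i$ be least with $p^s_i\in N^i_{\alpha_i}$. By 2.6(b), the sequence $\langle q^s_{i,\alpha}:\alpha_i\le\alpha<\delta_i\rangle$ is generic for $\bar N^i{\restriction}[\alpha_i,\delta_i]$.

**3.2 Claim.** *Assume that $\xi\le\gamma$, $\xi\in M_k$, $k<\sigma$, and $G\subseteq P_\xi$ accepts $s$. Then the models $M_i[G]$, for $k\le i\le\sigma$, and the chains $\langle N^i_\alpha[G]:\alpha_i\le\alpha\le\delta_i\rangle$, for $k\le i<\sigma$, form a tower in $V[G]$. It is full if $k=0$ and the original tower is full.*

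*Proof.* By 2.2(1) these are chains, and (e) holds. A name for an ordinal that lies in $M_{i+1}$ lies in some $N^i_\alpha$. It is therefore decided by some $q^s_{i,\beta}{\restriction}\xi\in G\cap M_{i+1}$. So the ordinals of $M_i[G]$ lie in $M_{i+1}$, which gives (a) and the last assertion.

By 1.4(1), applied to $P_\xi$, no $\lambda$-sequences are added. Hence $2^{|M_i|}$ and $\operatorname{cf}\delta_i$ are unchanged. Also, any set of at most $2^{|M_i|}$ names from $M_{i+1}$ lies in $V$, and so in $M_{i+1}$. This gives (b). Clauses (c) and (d) carry over directly. $\square_{3.2}$

**3.3 Claim.** *Assume that $\xi\in M_\sigma\cap\gamma$, that $s=s{\restriction}\xi$ is a script, and that $G\subseteq P_\xi$ accepts $s$. Write $r^G$ for $r(\xi)[G]$. Then one can add a column $\xi$ to $s$ to get a script $s'\in V$ for which $\{r^G:r\in X^{s'}_\sigma\}$ is bounded in $\dot Q_\xi[G]$.*

*Proof.* We omit the superscript $s$.

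*Step A: for every $i<\sigma$, $p_i^G$ bounds $\{r^G:r\in X_i\}$.*

Since $p_i(\xi)=\operatorname{ub}(X_i)(\xi)$, it suffices to show that this set has a bound. We use induction on $i$; the case $i=0$ is trivial. We have $p_j\le q_{j,\alpha}\le q_{j,\beta}$ for $\alpha\le\beta$, and $G$ accepts $s$. Together with the induction hypothesis, this shows that $p^G$, followed by the $q_{j,\alpha}^G$ for $j<i$ in lexicographic order, is an increasing sequence.

If $i=j+1$, apply 2.2(2) to $\langle q_{j,\alpha}:\alpha_j\le\alpha<\delta_j\rangle$.

If $i$ is a limit, let $K_j=N^j_{\delta_j}$ for non-limit $j<i$, and take unions at limits $j\le i$. Let $r_j=q_{j+1,\alpha_{j+1}}$. By the construction in 2.6, $r_j$ lies in every dense open set belonging to $K_j$. Both $\bar K{\restriction}(j+1)$ and $\bar r{\restriction}(j+1)$ belong to $M_{j+2}\subseteq K_{j+1}$. So, by 1.2(3)(e), $\bar K$ is a chain and $\bar r$ follows it. By 2.2(2) the $r_j^G$ have a bound, and they are cofinal in our increasing sequence.

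*Step B: the game.*

Choose $k<\sigma$ with $\xi\in M_k$. In $V[G]$, consider the game for $\dot Q_\xi[G]$ on the tower of 3.2, with initial condition $p_k^G$ and rounds numbered from $k$. The witness for $\dot Q_\xi[G]$ lies in $M_k[G]$.

We define a strategy for INC. When COM plays $y$ in round $i$, INC picks a name $\dot y\in M_{i+1}$ for it and forms
$$t=(p_i{\restriction}\xi)^\frown\langle\dot y\rangle\in P_{\xi+1}\cap M_{i+1}.$$
He takes $\beta\in[\alpha_i,\delta_i)$ with $t\in N^i_\beta$ and answers with $\langle\Phi^i_\alpha(t)^G:\beta\le\alpha<\delta_i\rangle$. By causality,
$$\Phi^i_\alpha(t){\restriction}\xi=q_{i,\alpha}{\restriction}\xi\in G,$$
whatever $y$ was. So the answer is legal, by 2.6 and 2.2(1).

By (B), COM wins some play against this strategy. Let $\dot y_i$, for $k\le i<\sigma$, be the names picked in that play, and put $s'(i,\xi)=\dot y_i$. This column is in $V$, because $P_\xi$ adds no $\sigma$-sequences.

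By $(*)_2$, INC's answer in round $i\ge k$ was an end segment of the increasing sequence $\langle(q^{s'}_{i,\alpha})^G:\alpha<\delta_i\rangle$. Also $X^{s'}_k=X_k$, and by Step A the initial condition $p_k^G$ bounds $\{r^G:r\in X_k\}$. So an upper bound of the play is as required. $\square_{3.3}$

**3.4 Claim.** *For some script $s$, the set $X^s_\sigma$ has an upper bound in $P$.*

*Proof.* By recursion on $\xi\in M_\sigma\cap\gamma$ we choose $P_\xi$-names $\dot c_\xi$ for a column $\xi$ and $b(\xi)$ for a member of $\dot Q_\xi$. For any $\xi\le\gamma$, let $\dot s_\xi$ be the $P_\xi$-name for the union of the columns chosen before $\xi$. By 1.4(1), it is forced to be a script from $V$. If the generic accepts $\dot s_\xi$, then $\dot c_\xi$ and $b(\xi)$ are to be a column and a bound as in 3.3. Otherwise they are empty and trivial.

With trivial entries elsewhere, $b$ is a condition, since $|M_\sigma|=\lambda$. Choose $q\ge b$ deciding $\dot s_\gamma$, say as $s$. We show by induction on $\xi$ that $q{\restriction}\xi\ge r{\restriction}\xi$ for all $r\in X^s_\sigma$. Limit steps are trivial. So are the coordinates outside $M_\sigma$, because each such $r$ has its support inside $M_\sigma$.

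Let $\xi\in M_\sigma\cap\gamma$. As $\dot s_\xi$ and $\dot c_\xi$ are $P_\xi$-names, $q{\restriction}\xi$ already forces that they are $s{\restriction}\xi$ and the column $\xi$ of $s$. By the induction hypothesis and $(*)_2$, it forces that the generic accepts $s{\restriction}\xi$. By $(*)_2$ again, it therefore forces $r(\xi)\le b(\xi)\le q(\xi)$ for all $r\in X^s_\sigma$. $\square_{3.4}$

*Proof of 1.4(2).* Let $p\in P$, and let $\dot x\in\mathcal H(\chi)$ be a name. Take a full tower with $x^*,p,\dot x\in M_0$. The bound from 3.4 extends $p$ and forces that the generic $G$ accepts $s$. By 3.2, with $\xi=\gamma$ and $k=0$, it forces that some full tower has $\dot x[G]$ in its initial model.

For regular $\theta<\lambda$, take a chain $\bar N$ of length $\theta$ with $x^*,p,\dot x\in N_0$. By 2.6 there is a generic sequence above $p$, and by 1.4(1) it has a bound. By 2.2(1), this bound forces that $\bar N[G]$ is a chain, and $\dot x[G]\in N_0[G]$. As $p$ and $\dot x$ were arbitrary, we are done. $\square_{1.4}$

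**3.5 Conclusion.** *Assume also that $\mu^*=\kappa$ and that every member of $\hat{\mathcal E}_1$ ends with an ordinal from $S\subseteq\kappa$, as in [Sh:667, 2.9]. Then $S$ is stationary in $V^P$.*

*Proof.* In $V^P$, a tower with a given club $C$ in $M_0$ has $M_\sigma\cap\kappa\in C\cap S$. $\square_{3.5}$

## §4 The game clause is not preserved

The second forcing below is essentially the uniformization forcing of [Sh:667, 2.10(b)]. In the two-step iteration, INC can make the colour to be uniformized depend on COM's moves. This diagonalization is in the spirit of the weak diamond [DS].

**4.1 Claim.** *Assume $V=L$, $\lambda=\aleph_\omega$ and $\mu^*=\kappa$. Then for some non-trivial pair there is an iteration $Q_0*\dot Q_1$ of $(\hat{\mathcal E}_0,\hat{\mathcal E}_1)$-complete forcings which fails (B).*

*Proof.* We use GCH and the following facts about $L$ from [Je]. There is a stationary $S\subseteq\{\delta\in(\lambda,\kappa):\operatorname{cf}\delta=\omega\}$ such that $S\cap\rho$ is non-stationary in every $\rho<\kappa$ of uncountable cofinality, and $\diamondsuit_S$ holds.

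Let $\hat{\mathcal E}_0$ consist of all sequences as in 1.1(2) whose terms are ordinals outside $S$. Let $\hat{\mathcal E}_1$ consist of all sequences as in 1.1(3) with $a_\omega\in S$.

*Step A: there are increasing sequences $\langle\rho^\delta_i:i<\omega\rangle$ cofinal in $\delta$, for $\delta\in S$, with the following property.*

$(\dagger)$ For all large $\chi$ and $x\in\mathcal H(\chi)$, there are $\delta\in S$ and a full tower with $x\in M_0$ and $N^i_{\delta_i}\cap\kappa=\rho^\delta_i$ for all $i$.

Start with a countable model $M_0\ni x$. Suppose that $M_i$, of size less than $\lambda$, and the $\bar N^j$ for $j<i$ have been chosen. Suppose also that each $N^j_{\delta_j}$ has been written as an increasing union of sets $Z^j_n$ with $|Z^j_n|\le\aleph_n$. Let $\nu=2^{|M_i|}$ and $\theta=\nu^+$, and let $\beta<\kappa$ be arbitrary.

Build increasing continuous sequences of models $B_\alpha\subseteq K_\alpha$, for $\alpha\le\theta$, of sizes $\theta$ and $\lambda$ respectively, such that:

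- $B_0$ includes $\theta$, $M_i\cup\{M_i\}$ and the $Z^j_i$ for $j<i$;
- $K_0$ includes $\lambda+1$, $\beta+1$ and the $N^j_{\delta_j}$ for $j<i$;
- $B_{\alpha+1}$ contains $\bar K{\restriction}(\alpha+1)$ and all of its own subsets of size at most $\nu$.

By non-reflection, $K_\alpha\cap\kappa\notin S$ for all $\alpha$ in some club $c\subseteq\theta$. As $2^\theta<\lambda$, we have $c\in K_0$. So $\bar N^i=\langle K_\alpha:\alpha\in c\cup\{\theta\}\rangle$ is a chain. With $M_{i+1}=B_\theta$, clauses (b)–(d) of 1.2(3) hold, and $\rho_i=K_\theta\cap\kappa$ exceeds $\beta$.

After $\omega$ steps, $M_\omega=\bigcup_iN^i_{\delta_i}$. Clause (e) is vacuous, so we have a full tower whenever $\sup_i\rho_i\in S$. Initial segments of the $\bar N^i$ give chains of all regular lengths below $\lambda$.

Now vary $\beta$ at each step, keeping one continuation for each value of $\rho_i$ obtained. This gives a tree $T\subseteq{}^{<\omega}\kappa$ of increasing sequences in which every node has unboundedly many immediate successors. Each branch of $T$ comes from a construction as above.

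By $\diamondsuit_S$, fix sets $T_\delta$ such that every $T\subseteq{}^{<\omega}\kappa$ has $T\cap{}^{<\omega}\delta=T_\delta$ for stationarily many $\delta\in S$. Let $\bar\rho^\delta$ be increasing and cofinal in $\delta$, and a branch of $T_\delta$ if possible. For our tree $T$ and club many $\delta$, every node in $T\cap{}^{<\omega}\delta$ has immediate successors cofinally in $\delta$. At such a $\delta\in S$ with a correct guess, $\bar\rho^\delta$ is a branch of $T$. This proves $(\dagger)$, and with it non-triviality.

*Step B: the forcings.*

Let $Q_0$ add $g:\kappa\to2$ by initial segments. It is $(<\kappa)$-closed, hence complete. In $V[g]$, for $\delta\in S$, put $h_\delta=1$ if for all but finitely many $i$ the function $g$ is constantly $1$ on a club of $\rho^\delta_i$. Otherwise put $h_\delta=0$.

A condition of $Q_1$ is a pair $(f,C)$, where $C\subseteq\kappa$ is non-empty, closed and bounded, and $f:\max C\to2$. For each limit point $\delta\in S$ of $C$, we require $f(\rho^\delta_i)=h_\delta$ for all but finitely many $i$. The order is end-extension. Call $\max C$ the *height*.

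A condition extends to any greater height, with arbitrary new values of $f$. An increasing sequence whose heights have supremum in $\kappa\setminus S$ is bounded by its union, with the supremum added to $C$. In particular, generic sequences have bounds.

Let $\theta<\lambda$ be regular, and let $\theta$ dense open sets be given. Chains of length $\theta$ exist in $V[g]$ by 1.4. Along one that contains the data, choose canonically an increasing sequence above a given condition, with $q_\alpha\in N_{\alpha+1}$ in the $\alpha$-th set and of height at least $N_\alpha\cap\kappa$. Bounds exist at all limits, so the sets have dense intersection. Since $\operatorname{cf}\lambda=\omega$, the same follows for $\lambda$ sets. Thus $Q_1$ satisfies (A).

For (B), take a tower in $V[g]$. Let $\delta=M_\omega\cap\kappa\in S$ and $\pi_i=N^i_{\delta_i}\cap\kappa=\sup(M_{i+1}\cap\kappa)<\delta$. COM begins with $r$. In round $i\ge1$ he takes the union of the earlier conditions, which has height $\pi_{i-1}$. He extends it with constant value $h_\delta$ to a height in $M_{i+1}$ above the finitely many $\rho^\delta_n<\pi_i$. At the end, $f(\rho^\delta_n)=h_\delta$ whenever $\rho^\delta_n\ge\pi_0$, so the play has a bound. Hence $Q_1$ is complete.

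*Step C: INC wins in $P=Q_0*\dot Q_1$.*

Given a proposed witness $x$, take $\delta$ and a tower from $(\dagger)$ with $x,x^*\in M_0$. Write $\rho_i=\rho^\delta_i$, and let $f$ be the generic function added by $\dot Q_1$.

In round $i\ge1$, INC extends COM's move to a condition $p'\in M_{i+1}$ deciding $f(\rho_{i-1})$, say as $e_i$. In round $0$ he lets $p'$ be COM's move and $e_0=0$. He picks $\beta<\delta_i$ with $p'\in N^i_\beta$. For $\beta\le\alpha<\delta_i$ he lets $q_\alpha$ be the first condition such that:

- $q_\alpha$ is above $p'$ and above its predecessors;
- $q_\alpha$ lies in all dense open sets belonging to $N^i_\alpha$;
- if $\alpha>\beta$ is a limit, then $q_\alpha$ forces $g(N^i_\alpha\cap\kappa)=1-e_i$.

Such a condition exists. At a limit $\alpha>\beta$, the union of the earlier first coordinates has domain exactly $N^i_\alpha\cap\kappa$. By 2.2(2) it forces that the earlier second coordinates have a bound. So the next value of $g$ is free, and 1.4(1) then takes care of the dense sets. The move is legal, because its initial segments are definable from $x^*,p',\beta$ and the corresponding initial segments of $\bar N^i$.

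Suppose that such a play has an upper bound, and take a generic containing it. Then $\delta$ is a limit point of the generic club, so $e_i=h_\delta$ for all large $i$. Hence, for all large $i$, the function $g$ is constantly $1-h_\delta$ on a club of $\rho_i$. Since $\operatorname{cf}\rho_i>\omega$, the definition of $h_\delta$ gives $h_\delta=1-h_\delta$, a contradiction. So INC's strategy wins. $\square_{4.1}$

## §5 The complementary ZFC fact

For completeness we include [Sh:667, 1.1], which limits what such iterations can force. The argument is Shelah's; see also [Ri, Theorem 2.14]. We only merge the colourings, so that his clauses $(\beta)$ and $(\beta)^+$ are proved together.

**5.1 Fact.** *Assume that $\lambda$ is a strong limit, $2^\lambda=\kappa$, and $S\subseteq\{\delta<\kappa:\operatorname{cf}\delta=\sigma\}$ is stationary. Then there are increasing sequences $\langle\gamma^\delta_i:i<\sigma\rangle$ cofinal in $\delta$, for $\delta\in S$, with the following property. Whenever $f_i:\kappa\to\mu_i<\lambda$ for $i<\sigma$, stationarily many $\delta\in S$ satisfy $f_i(\gamma^\delta_{2i})=f_i(\gamma^\delta_{2i+1})$ for all $i$.*

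*Proof.* There are at most $\kappa$ sequences $\bar\mu$, so after splitting $S$ into stationary pieces we may fix $\bar\mu$. Ignoring a non-stationary set, each $\delta\in S$ is the limit of increasing multiples $\beta^\delta_i$ of $\lambda$, for $i<\sigma$. Let $\langle e_\alpha:\alpha<\kappa\rangle$ list ${}^{<\kappa}\lambda$, and let infinite cardinals $\lambda_j$, for $j<\sigma$, increase to $\lambda$. Write $\delta$ as an increasing union of sets $b^\delta_j$ with $|b^\delta_j|\le\lambda_j$.

Since $2^{\lambda_j}<\lambda$, there is a pair $v^\delta_{i,j}\subseteq[\beta^\delta_i,\beta^\delta_i+\lambda)$ on which every $e_\alpha:\beta^\delta_i+\lambda\to\lambda_j$ with $\alpha\in b^\delta_j$ is constant. Each $g:\sigma\to\sigma$ gives candidate ladders $\bigcup_iv^\delta_{i,g(i)}$.

Suppose that every $g$ fails, as witnessed by functions $f_{g,i}$ and a club $E_g$. Let $F_i(\zeta)$ code $\langle f_{g,i}(\zeta):g\in{}^\sigma\sigma\rangle$, with the range of $F_i$ bounded in $\lambda$. Pick $\delta\in S\cap\bigcap_gE_g$ such that every $F_i{\restriction}\beta$ with $\beta<\delta$ has an index below $\delta$. Choose $g(i)$ so large that $F_i{\restriction}(\beta^\delta_i+\lambda)$ has an index in $b^\delta_{g(i)}$ and has its range inside $\lambda_{g(i)}$. Then $F_i$, and hence $f_{g,i}$, is constant on $v^\delta_{i,g(i)}$ for every $i$. This contradicts $\delta\in E_g$. $\square_{5.1}$
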